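\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ex}{ex}
\newcommand*{\arXiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title{Tur\'an densities of long even zycles without flag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang recently proved that the $3$-uniform zycle $Z_\ell$ has
Tur\'an density at most $5/9$ for all even $\ell\ge4$, with
equality when $3\nmid\ell$. That proof rests on a flag algebra
computation of Baber and Talbot. We give a short, computer-free
proof for all even $\ell\ge480$. This falls short of the full
theorem: the even lengths from $4$ to $478$ are not covered.
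\end{abstract}

\section{Introduction}\label{sec:introduction}

A \emph{$3$-graph} $G$ consists of a finite vertex set $V(G)$
and a set $E(G)$ of triples of vertices, called edges; we put
$e(G)=|E(G)|$. For a family $\mathcal F$ of $3$-graphs, let
$\ex(n,\mathcal F)$ be the largest value of $e(G)$ among the
$n$-vertex $3$-graphs that are \emph{$\mathcal F$-free}, that is,
have no subgraph isomorphic to a member of $\mathcal F$. The
\emph{Tur\'an density} is
\[
\pi(\mathcal F)=\lim_{n\to\infty}\ex(n,\mathcal F)\Big/\binom n3,
\]
and $\pi(F)$ stands for $\pi(\{F\})$.

Tur\'an's conjecture that the tetrahedron $K_4^{(3)}$ has density
$5/9$ is still open; see~\cite{JPILY} for a recent upper bound.
The value $5/9$ has, however, been established for several
variants. Razborov~\cite{Razborov} obtained it when four vertices
are also forbidden to span exactly one edge. Baber and
Talbot~\cite{BT} obtained it for several six-vertex $3$-graphs,
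forbidden either alone or together with $K_4^{(3)}$. These proofs
are flag algebra computations.

This paper concerns a family of $3$-graphs that begins with the
tetrahedron. For $\ell\ge2$, take disjoint pairs $\{x_i,y_i\}$
indexed by $i\in\mathbb Z_\ell$. The \emph{zycle} $Z_\ell$ is
formed by the triples $x_iy_ix_{i+1}$ and $x_iy_iy_{i+1}$, so that
$Z_2\cong K_4^{(3)}$. DeBiasio and Jiang~\cite{DJ}, who called
these $3$-graphs rings, showed that the family of all zycles has
density $1/2$ and that $\pi(Z_\ell)\ge5/9$ if $3\nmid\ell$.

Wang~\cite[Theorem~1.1]{Wang} proved that $\pi(Z_\ell)\le5/9$ for
all even $\ell\ge4$, by mapping $Z_\ell$ homomorphically into both
members of a family treated in~\cite[Theorem~25]{BT}. The
deduction is short, and the difficulty lies in the cited theorem,
whose certificate is checked by computer on $962$ six-vertex
$3$-graphs. We remove this computation for all but finitely many
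lengths, by giving an elementary proof of the following part of
Wang's theorem.

\begin{theorem}\label{thm:main}
Let $\ell\ge480$ be even. Then $\pi(Z_\ell)\le5/9$, and equality
holds if $3\nmid\ell$.
\end{theorem}

We have not been able to extend the argument to the even lengths
$4\le\ell\le478$, for which we know no computer-free proof. Nor do
we reprove the stability theorem of~\cite{Wang}. The only results
used without proof are blow-up invariance
(Theorem~\ref{thm:blowup}) and Tur\'an's theorem that an $n$-vertex
graph with more than $n^2/3$ edges contains $K_4$.

\paragraph{Proof outline.}
As in~\cite{DJ,Wang}, we look for closed walks in a digraph on the
pairs of vertices. The obstruction to long closed walks of even
length is a colouring of pairs by residues modulo some $p\ge3$ in
which each arc shifts the colour by one. We attach to every pair a
set of more than $n/3$ vertices. The constant $5/9$ appears here
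through the identity $2\cdot\frac59-1=(\frac13)^2$. Among any three
of these sets two must meet, and we rule out the colouring by using
this fact twice.

Several ingredients are borrowed. The size of the sets comes from
an inequality of F\"uredi~\cite[Lemma~2.1]{Furedi}, which we
reprove. Superposing the links of a few vertices is the method of
de Caen and F\"uredi~\cite{dCF}. Colourings of pairs were used to
study long tight cycles by Kam\v{c}ev, Letzter and
Pokrovskiy~\cite{KLP}. The random choice of nineteen pairs in
Lemma~\ref{lem:closed} is taken from Wang's work on the codegree
problem~\cite[Lemma~2.1]{WangCodegree}.

Section~\ref{sec:preliminaries} reduces the upper bound to a
statement about walks. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:conclusion} explains
what is missing for short zycles.

\section{Homomorphisms and links}\label{sec:preliminaries}

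A \emph{homomorphism} between $3$-graphs is a map of the vertex
sets that carries edges onto edges. The \emph{blow-up} $F(t)$ has
$t$ copies of each vertex of $F$, and three vertices form an edge
when they are copies of the three vertices of an edge of $F$.
We need the following theorem of Brown and Simonovits~\cite{BS};
see also~\cite[Theorem~7]{BT}.

\begin{theorem}\label{thm:blowup}
If $\mathcal F$ is a finite nonempty family of $3$-graphs and
$t\ge1$, then $\pi(\{F(t):F\in\mathcal F\})=\pi(\mathcal F)$.
\end{theorem}

Let $G$ be a $3$-graph on $n\ge3$ vertices. A \emph{pair} is a set
$ab=\{a,b\}$ of two distinct vertices. The \emph{link} $L(v)$ is
the set of pairs that form an edge with the vertex $v$, and $N(P)$
is the set of vertices that form an edge with the pair $P$. The
\emph{pair digraph} $D(G)$ has the pairs as its vertices, and has
an arc $P\to Q$ whenever $Q\subseteq N(P)$. Equivalently,
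\[
P\to ab\quad\Longleftrightarrow\quad P\in L(a)\cap L(b).
\]
By a \emph{walk} we mean a directed walk in $D(G)$, with
repetitions allowed. A map $V(Z_\ell)\to V(G)$ is a homomorphism
exactly when the images of the pairs $x_iy_i$, taken in cyclic
order, form a closed walk of length $\ell$.

Call $G$ \emph{dense} if $|L(v)|>\frac5{18}n^2$ for every vertex
$v$. In that case each link contains more than $\frac59\binom n2$
pairs, and so
\begin{equation}\label{eq:indegree}
\text{every pair has more than $\tfrac19\tbinom n2$
in-neighbours in $D(G)$.}
\end{equation}

\begin{lemma}\label{lem:reduction}
If $\pi(Z_\ell)>5/9$, then there is a dense $3$-graph $G$ such
that $D(G)$ has no closed walk of length $\ell$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the finite family of homomorphic images of
$Z_\ell$. For each $F\in\mathcal F$ we have
$Z_\ell\subseteq F(2\ell)$, so Theorem~\ref{thm:blowup} gives
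$\pi(\mathcal F)\ge\pi(Z_\ell)>5/9$. Since
$\frac5{18}\sum_{i=1}^ni^2=(\frac59+o(1))\binom n3$, for some $n$
there is an $\mathcal F$-free $3$-graph $G$ on $n$ vertices with
$e(G)>\frac5{18}\sum_{i=1}^ni^2$. Take $n$ as small as possible.
Then $G$ is dense, because deleting a vertex $v$ with
$|L(v)|\le\frac5{18}n^2$ would leave a smaller example. As $G$ is
$\mathcal F$-free, $D(G)$ has no closed walk of length $\ell$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Walks in the pair digraph}

Throughout this subsection, $G$ is a dense $3$-graph on $n$
vertices. We start with the sets mentioned in the outline.

\begin{lemma}\label{lem:third}
For every pair $P$ there is a set $J(P)\subseteq V(G)\setminus P$
with $|J(P)|>n/3$ such that, for each $t\in J(P)$,
\begin{enumerate}
\item[(i)] some in-neighbour of $P$ contains $t$, and
\item[(ii)] for some $x\in P$ there is a walk of length two from
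$xt$ to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=ab$, and let $d(v)$ denote the degree of $v$ in the graph
$H=L(a)\cap L(b)$. Let $W$ be the set of all $(z,t)\in V(G)^2$,
with $z=t$ allowed, such that $z$ and $t$ have a common neighbour
in $H$. If $yt\in H$, then at least $d(y)$ elements of $W$ have
second coordinate $t$. Averaging over the neighbours $y$ of each
$t$ gives F\"uredi's inequality in the form
\[
|W|\ge\sum_{t:\,d(t)>0}\ \sum_{y:\,yt\in H}\frac{d(y)}{d(t)}
=\sum_{yt\in H}\left(\frac{d(y)}{d(t)}+\frac{d(t)}{d(y)}\right)
\ge2|H|.
\]
Let $W'$ consist of those $(z,t)\in W$ with
$zt\in L(a)\cup L(b)$. Then
\[
|W'|\ge2|H|+2|L(a)\cup L(b)|-n^2
=2|L(a)|+2|L(b)|-n^2>\frac{n^2}9.
\]
Let $J(P)$ be the set of second coordinates of elements of $W'$.
Since $W'$ is symmetric, $W'\subseteq J(P)^2$, and hence
$|J(P)|>n/3$.

For $t\in J(P)$ there are vertices $y,z$ and $x\in P$ with
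$yz,yt\in H$ and $zt\in L(x)$. It follows that $t\notin P$, that
$yt\to P$, and that $xt\to yz\to P$.
\end{proof}

The next lemma is the main step. It excludes every period greater
than two.

\begin{lemma}\label{lem:period}
For every pair $P$ and every integer $p\ge3$, some pair has two
walks to $P$ whose lengths are at most $9$ and are incongruent
modulo $p$.
\end{lemma}

\begin{proof}
Suppose not. The \emph{depth} of a pair is the length of a
shortest walk from it to $P$, and is infinite if there is no such
walk. If $Q$ has depth at most $9$, then all walks of length at
most $9$ from $Q$ to $P$ have the same length modulo $p$. Call
this residue the \emph{colour} $\chi(Q)$. Thus
\begin{equation}\label{eq:shift}
\chi(R)=\chi(Q)+1\quad
\text{whenever $R\to Q$ and $Q$ has depth at most $8$.}
\end{equation}

A set of vertices is \emph{mixed} if it contains two pairs of
depth at most $8$ with different colours. By \eqref{eq:shift}, no
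set $N(R)$ is mixed. Each vertex lies in $N(R)$ for more than
$5/9$ of all pairs $R$, so averaging over $R$ shows the following.
\begin{enumerate}
\item[(A)] If the vertices are given nonnegative weights, not all
zero, then some unmixed set carries more than $5/9$ of the total
weight.
\end{enumerate}
Giving weight one to four vertices and zero to the rest, we obtain
a special case.
\begin{enumerate}
\item[(B)] Any four vertices include an unmixed triple.
\end{enumerate}

\begin{claim}\label{cl:five}
Suppose that $ab$ has depth at most $6$, that
$yz,yt\in L(a)\cap L(b)$, and that $zt\in L(a)\cup L(b)$. Then
$zt$ has depth greater than $7$.
\end{claim}

\noindent\emph{Proof.}
The five vertices are distinct, and by symmetry we may take
$zt\in L(a)$. Then
\[
az\to yt\to ab,\qquad at\to yz\to ab,\qquad
ay\to zt,\qquad by\to zt.
\]
Assume that $zt$ has depth at most $7$, so that all these pairs
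have depth at most $8$. With $i=\chi(ab)$ and $k=\chi(zt)$, we have
\[
\chi(yz)=\chi(yt)=i+1,\quad
\chi(az)=\chi(at)=i+2,\quad
\chi(ay)=\chi(by)=k+1.
\]
The colours $i,i+1,i+2$ are distinct since $p\ge3$. Hence the
triples $abz$, $abt$, $ayz$ and $ayt$ are mixed. If $k=i$, then
$azt$ and $yzt$ are mixed too, and the vertices $a,y,z,t$
violate~(B).

So $k\ne i$, and therefore $byz$ and $byt$ are mixed. Also, $k$
cannot equal both $i+1$ and $i+2$, so $uzt$ is mixed for some
$u\in\{a,y\}$. Give weight $3$ to $u$, weight $2$ to each of
$z,t$, and weight $1$ to each of the other two of our five
vertices. The total is $9$. An unmixed set that contains two of
$a,b,y$ avoids $z$ and $t$, so its weight is at most $3+1+1$. Any
other unmixed set has weight at most $3+2$ if it contains $u$, and
at most $1+2+2$ if it does not. This contradicts~(A).
\hfill$\diamond$

\begin{claim}\label{cl:triangle}
If $ab$, $bc$ and $ca$ all have depth at most $6$, then they have
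the same colour.
\end{claim}

\noindent\emph{Proof.}
Otherwise $abc$ is mixed, so no pair lies in all three of
$L(a),L(b),L(c)$. Let $M$ be the graph formed by the pairs that
lie in two of them. Then
\[
|M|\ge|L(a)|+|L(b)|+|L(c)|-\binom n2>\frac{n^2}3,
\]
so $M$ contains a copy of $K_4$ by Tur\'an's theorem. Label each
edge of $M$ by the unique pair among $ab,bc,ca$ to which it sends
an arc. Every edge of $M$ has depth at most $7$, and its colour is
that of its label plus one.

Consider a triangle $yzt$ in $M$. If $yz$ and $yt$ had the same
label, say $ab$, then the label of $zt$ would contain $a$ or $b$,
contrary to Claim~\ref{cl:five}. So every triangle in $M$ carries
all three labels and is therefore mixed. The copy of $K_4$ now
violates~(B).
\hfill$\diamond$

\begin{claim}\label{cl:star}
No vertex lies in three pairs of depth at most $4$ with three
different colours.
\end{claim}

\noindent\emph{Proof.}
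Suppose that $v$ does. By Lemma~\ref{lem:third}, for two of these
pairs, say $va$ and $vb$, there is a vertex
$s\in J(va)\cap J(vb)$. Let $i=\chi(va)$ and $j=\chi(vb)$. By
part~(ii) of that lemma, there are $x\in\{v,a\}$ and
$x'\in\{v,b\}$ such that $xs$ and $x's$ have depth at most $6$ and
colours $i+2$ and $j+2$, respectively. As $i\ne j$, we have
$x\ne x'$.

If one of $x,x'$ is $v$, then the triple $xx's$ contradicts
Claim~\ref{cl:triangle}. Otherwise $va,as,sb,bv$ is a four-cycle
with colours $i,i+2,j+2,j$. Any three of its vertices contain two
consecutive pairs of the cycle, and consecutive pairs have
different colours. This contradicts~(B).
\hfill$\diamond$

\medskip
To finish, use \eqref{eq:indegree} to choose a walk
$P_2\to P_1\to P_0=P$. By Lemma~\ref{lem:third}, some vertex $v$
belongs to $J(P_i)\cap J(P_j)$ with $0\le i<j\le2$. By parts (i)
and~(ii), there are walks to $P$ of lengths $i+1$, $i+2$, $j+1$
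and $j+2$, each starting from a pair that contains $v$. These
lengths are at most $4$ and include three consecutive integers,
which contradicts Claim~\ref{cl:star}.
\end{proof}

It remains to close up the walks. This uses nothing about $G$
beyond \eqref{eq:indegree} and Lemma~\ref{lem:period}.

\begin{lemma}\label{lem:closed}
The digraph $D(G)$ has a closed walk of every even length
$\ell\ge480$.
\end{lemma}

\begin{proof}
Pick $19$ pairs independently and uniformly at random. By
\eqref{eq:indegree}, a given pair has no in-neighbour among them
with probability at most $(8/9)^{19}<1/9$. So there is a set $S$
of at most $19$ pairs such that fewer than $\frac19\binom n2$
pairs lack an in-neighbour in $S$. By \eqref{eq:indegree} again,
every pair is the end of a walk of length $2$ from $S$. Applying
this to one of its in-neighbours shows that it is also the end of
a walk of length $3$ from $S$.

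For $Q,Q'\in S$, write $Q\rightsquigarrow Q'$ if there is a walk
of even length at most $12$ from $Q$ to $Q'$. Let $S_0$ be a
strong component of the digraph $(S,\rightsquigarrow)$ that no arc
enters from outside. Each member of $S_0$ is the end of a walk of
length $2$ from $S_0$. Following such walks backwards, we find a
closed walk of some length $2m$ that visits $m$ distinct members
of $S_0$ at intervals of two steps. Let $P$ be one of them. Every
$Q\in S_0$ can be reached from one of these $m$ pairs along at
most $19-m$ arcs of $(S,\rightsquigarrow)$. Hence there is a walk
from $P$ to $Q$ whose length is even and at most
\begin{equation}\label{eq:return}
2(m-1)+12(19-m).
\end{equation}

For $k=0,1,\ldots$ we construct $Q_k\in S_0$ and
$A_k\subseteq\mathbb Z_{2m}$ such that $|A_k|>k$, some element of
$A_k$ is even, and every element of $A_k$ is the length modulo
$2m$ of a walk from $Q_k$ to $P$ with at most $12k$ steps. Begin
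with $Q_0=P$ and $A_0=\{0\}$.

Given $Q_k$ and $A_k$, the integers $x$ with $A_k+x=A_k$ form a
group $p\mathbb Z$, where $p$ is a positive divisor of $2m$. Stop
if $p\le2$. Otherwise Lemma~\ref{lem:period} gives a pair $R$ with
walks to $Q_k$ of lengths $i,j\le9$, where $p\nmid i-j$. Choose
$h\in\{2,3\}$ with $h+i$ even, and choose $Q_{k+1}\in S$ with a
walk of length $h$ to $R$. Then $Q_{k+1}\rightsquigarrow Q_k$, so
$Q_{k+1}\in S_0$. Put
\[
A_{k+1}=(A_k+h+i)\cup(A_k+h+j).
\]
The two translates are different, so $|A_{k+1}|>|A_k|$, and the
first contains an even element. Since $h+i,h+j\le12$, the
condition on walks holds as well.

The process stops at some $k\le2m-1$. At that point $A_k+2=A_k$,
so $A_k$ contains every even residue. Combining this with
\eqref{eq:return} for $Q=Q_k$, we get a closed walk through $P$
whose length is congruent to $\ell$ modulo $2m$ and is at most
\[
2(m-1)+12(19-m)+12(2m-1)=14m+214\le480.
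\]
Appending copies of the closed walk of length $2m$ brings the
length to exactly~$\ell$.
\end{proof}

\subsection{Tur\'an density}

For completeness we include the lower bound of~\cite{DJ}, verified
as in~\cite{Wang}.

\begin{lemma}\label{lem:lower}
If $\ell\ge2$ and $3\nmid\ell$, then $\pi(Z_\ell)\ge5/9$.
\end{lemma}

\begin{proof}
Split $n$ vertices as evenly as possible into parts $V_i$,
$i\in\mathbb Z_3$. Tur\'an's construction $T_n$ consists of the
triples of types $V_0V_1V_2$ and $V_iV_iV_{i+1}$, and its edge
density tends to $\frac29+\frac13=\frac59$. A pair $P$ inside
$V_i$ has $N(P)=V_{i+1}$, while a pair $P$ between $V_i$ and
$V_{i+1}$ has $N(P)\subseteq V_{i-1}\cup V_i$. So a closed walk in
$D(T_n)$ either uses only pairs of the first kind, with $i$ rising
by one at each step, or only pairs of the second kind, with $i$
falling by one at each step. Its length is thus a multiple of
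three, and $T_n$ is $Z_\ell$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:reduction} and~\ref{lem:closed} show that
$\pi(Z_\ell)\le5/9$ for even $\ell\ge480$. If $3\nmid\ell$, the
reverse inequality is Lemma~\ref{lem:lower}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The restriction to even lengths corresponds to the condition
$p\ge3$ in Lemma~\ref{lem:period}. It cannot be dropped, since
$\pi(Z_\ell)\ge\sqrt3/3>5/9$ for odd $\ell$ by a construction
in~\cite{DJ}.

The restriction $\ell\ge480$ enters only in
Lemma~\ref{lem:closed}, and the constant has not been optimized.
More careful bookkeeping would not reach $Z_4$, however. The walks
supplied by Lemma~\ref{lem:period} may already have nine steps,
and they still have to be closed up. A computer-free proof of
Wang's theorem for all even $\ell\ge4$ therefore seems to need a
further idea. The first case is the following.

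\begin{problem}
Prove without computer assistance that $\pi(Z_4)\le5/9$.
\end{problem}

\end{document}
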